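\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{condD}{Condition D}
\newtheorem*{condM}{Condition M}
\newtheorem*{condS}{Condition $\mathcal S(\gamma,\upsilon)$}

\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1.}\enspace}

\title[A Short Proof of the Limit Laws for Recurrence]
{A Short Proof of the Limit Laws for Poincar\'e Recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rodriguez Sponheimer proved that, under exponential multiple
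decorrelation, the normalised number of returns of an orbit to
shrinking balls around its starting point converges to a mixture of
Gaussian laws, and to a single Gaussian law if the balls have
prescribed measure. We derive both theorems, under the original
hypotheses, from two short lemmas. The main device is a cut-off that
turns the exponential of the recurrence sum into a product of Lipschitz
observables. Its error is controlled by the zero-frequency case of the
estimate being proved, so no estimates for recurrence sets or their
correlations are needed. As a supplement, we remove the two hypotheses
on hitting sums, assuming for fixed radii that the density lies in
$L^q$ for some $q>2$. No short returns condition is imposed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}
Let $T$ preserve a probability measure $\mu$ on a compact manifold $X$,
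and attach to each $y\in X$ a sequence of shrinking balls $B_k(y)$
centred at $y$. Put
\begin{equation}\label{eq:S}
  S_n(y,x)=\sum_{k=1}^n\bigl(\one_{B_k(y)}(T^kx)-\mu(B_k(y))\bigr).
\end{equation}
For fixed $y$ this is a \emph{hitting sum}, and $S_n(x,x)$ is the
\emph{recurrence sum}. The latter is harder to study because its target
moves with the initial point. The main results of Rodriguez Sponheimer
\cite[Theorems~3.1 and~3.2]{RS} deduce the following laws from the
central limit theorem for hitting sums and a comparison of variances.
\begin{enumerate}[label=\Roman*.]
\item \textbf{Averaged limit theorem (ALT).} If $B_k(y)=B(y,r_k)$ and
  $\mu$ has density $h$, the normalised recurrence sum converges to the
  mixture of the laws $N(0,h(y)/\mu(h))$, with $y$ distributed
  according to $\mu$.
\item \textbf{Central limit theorem (CLT).} If $\mu(B_k(y))$ does not
  depend on $y$, the limit is $N(0,1)$.
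\end{enumerate}
Our purpose is to give one short proof of both. We then show that the
assumptions on hitting sums can be dropped (Theorem~\ref{thm:free}).
The almost sure invariance principles for hitting in \cite{RS} are
separate results, which we neither use nor reprove.

\subsection{Recurrence laws}
Quantitative recurrence goes back to Boshernitzan \cite{Bo}. Strong
laws for the number of returns can be found in \cite{He,PRS}, and balls
of prescribed measure were brought into the subject by Kirsebom, Kunde
and Persson \cite{KKP}. Holland and Todd \cite{HT} obtained an averaged
Poisson law for interval maps, and Zhao \cite{Zh} studied the
associated point processes. The description of hitting and recurrence
as the horizontal sections and the diagonal of one object on $X\times
X$ appears in \cite{KKP2}.

\subsection{The central limit theorem}
For hitting sums the CLT was studied by Haydn, Nicol, Vaienti and Zhang
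\cite{HNVZ}. The passage from fixed to moving centres in \cite{RS}
follows Conze and Le~Borgne \cite{CLB}: discard an initial part of the
orbit, freeze the centre locally, and apply multiple decorrelation to
the characteristic function. We keep this outline.

The proof in \cite{RS}, which is the only one we know of, carries it out
with the help of several further results. These are a quasi-partition
adapted to $\mu$, correlation estimates for functions of $(x,T^kx)$ and
$(x,T^kx,T^jx)$, estimates for the measures and pairwise intersections
of recurrence sets, and a lower bound for the recurrence variance for
each type of radius. For the CLT it also compares that variance with
the mean hitting variance. See \cite[Sections~5--7 and~10--12]{RS}.
Three observations make these results unnecessary.
\begin{enumerate}[label=(\alph*)]
\item Instead of approximating the terms of $S_n$, we multiply
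  $e^{i\theta S_n}$ by a weight that vanishes at its jumps. The weight
  is the value of the resulting function at $\theta=0$. One
  decorrelation estimate thus handles both the characteristic function
  and the smoothing error.
\item With an ordinary Lipschitz partition of unity, the difference
  between the diagonal integral and the double integral is a sum of
  covariances, up to a small uniform error. We never divide by the
  measure of a cell, so no partition has to be adapted to $\mu$.
\item Only the hitting variance needs a lower bound, which we get by
  interpolating between two bounds for a covariance. Since
  characteristic functions are bounded, convergence in measure of the
  variance ratio is enough to finish.
\end{enumerate}

\subsection{Applications and examples}
In \cite{RS}, the hypotheses on hitting sums are verified through an
invariance principle and a short returns condition. That condition is
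left unverified there for general Gibbs measures of the cat map.
Gibbs measures of H\"older potentials for this map satisfy
Condition~D below; see \cite[\S2.3.2]{RS}. Theorem~\ref{thm:free}
therefore gives the CLT for recurrence for each of them that satisfies
Condition~M.

\subsection{Structure of the paper}
Section~\ref{sec:prelim} fixes the setting and
Section~\ref{sec:results} states the theorems.
Sections~\ref{sec:var} and~\ref{sec:proof} prove Results~I and~II.
Section~\ref{sec:free} proves the supplement and is not used elsewhere.

\section{Preliminaries}\label{sec:prelim}

\subsection{Setting and notation}
Let $X$ be a smooth compact Riemannian manifold with dimension $d_0$,
distance $d$ and normalised volume $\vol$. Let $T\colon X\to X$ be a
Borel map preserving a probability measure $\mu$, and let $K=\supp\mu$.
Balls are open. We write $\mu(f)=\int f\dd\mu$ and
$\Cov(f,g)=\mu(fg)-\mu(f)\mu(g)$. Constants in $\lesssim$ and
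$O(\cdot)$ may depend on the system and on the sequence of radii, but
not on points, times or frequencies.

We take $B_k(y)=B(y,\chi_k(y))$, where either $\chi_k\equiv r_k$
(\emph{fixed radii}) or, for a sequence $(M_k)$ in $(0,1]$,
\[
  \chi_k(y)=\inf\{r\ge0:\mu(B(y,r))\ge M_k\}
  \qquad\text{(\emph{rescaled radii}).}
\]
With $S_n$ as in \eqref{eq:S}, set
\[
  p_k(y)=\mu(B_k(y)),\qquad s_n^2(y)=\Var S_n(y,\cdot),\qquad
  \sigma_n^2=\Var\bigl(x\mapsto S_n(x,x)\bigr).
\]
In the proofs $n$ is large and $m=\lceil D\log n\rceil$, where $D$ is a
large constant. We let $S_n^*$ be the sum \eqref{eq:S} restricted to
$m\le k\le n$, so that $|S_n-S_n^*|\le m$.

\subsection{Main assumptions}
The first condition is due to P\`ene \cite{Pe}. It is the Lipschitz
case of Condition~D.3 of \cite{RS}. The second combines Conditions~M.1
and~M.2 of \cite{RS}.

\begin{condD}[Multiple decorrelation]
There are $r_*\ge1$, $\tau>0$ and a polynomial $P$ with non-negative
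coefficients such that
\begin{multline*}
  \Bigl|\Cov\Bigl(\prod_{j=1}^{J}\varphi_j\circ T^{k_j},
  \prod_{j=1}^{J'}\varphi_{J+j}\circ T^{N+l_j}\Bigr)\Bigr|\\
  \le\Bigl(\prod_j\|\varphi_j\|_\infty
  +\sum_j|\varphi_j|_{\mathrm{Lip}}\prod_{j'\ne j}
  \|\varphi_{j'}\|_\infty\Bigr)P(l_{J'})\,e^{-\tau(N-r_*k_J)}
\end{multline*}
for all Lipschitz $\varphi_1,\dots,\varphi_{J+J'}\colon X\to\mathbb C$
and all integers $N\ge0$, $0\le k_1\le\dots\le k_J$ and
$0\le l_1\le\dots\le l_{J'}$.
\end{condD}

\begin{condM}[Balls and annuli]
There are $s_0,\alpha_0,\rho_0>0$ such that, for every $y\in X$,
\begin{align*}
  \mu(B(y,r))&\lesssim r^{s_0} &&(r>0),\\
  \mu\bigl(B(y,r+\eps)\setminus B(y,r)\bigr)&\lesssim\eps^{\alpha_0}
  &&(0<\eps\le r\le\rho_0).
\end{align*}
\end{condM}

\begin{condS}
The sequence $(a_k)$ is non-increasing, and
$k^{-\gamma}\lesssim a_k\lesssim(\log k)^{-\upsilon}$ for $k\ge2$.
\end{condS}

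\subsection{Discussion of the assumptions}
We record the forms in which the assumptions are used.

\subsubsection{Decay of correlations}
Take $J=1$ and $k_1=0$ in Condition~D, and put $a=1+\deg P$. If
$\varphi,g_l,\dots,g_n$ have modulus at most $1$ and are $L$-Lipschitz,
where $L\ge1$, then
\begin{equation}\label{eq:mix}
  \Bigl|\Cov\Bigl(\varphi,\prod_{k=l}^n g_k\circ T^k\Bigr)\Bigr|
  \lesssim L\,(n-l+1)^a e^{-\tau l}.
\end{equation}

\subsubsection{Radius functions and continuity of measure}
Assume Condition~M, and that $r_k\to0$ or $M_k\to0$. Rescaled radii are
$1$-Lipschitz, because $B(y,r)\subset B(y',r+d(y,y'))$. They tend to
zero uniformly on $K$, because compactness gives
$\inf_{y\in K}\mu(B(y,r))>0$ for each $r>0$. So, for both types of
radius,
\[
  u_k(y,z)=\chi_k(y)-d(y,z)
\]
is $2$-Lipschitz in $y$ and $1$-Lipschitz in $z$, and there is $k_0$
such that $\chi_k\le\rho_0$ on $K$ for $k\ge k_0$. Note that
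$B_k(y)=\{u_k(y,\cdot)>0\}$. With $\omega=\min\{1,s_0,\alpha_0\}$ we have
\begin{equation}\label{eq:ann}
  \mu\{z:|u_k(y,z)|\le\eps\}\lesssim\eps^\omega
  \qquad(y\in K,\ k\ge k_0,\ \eps>0).
\end{equation}
Indeed, this set lies in
$B(y,\chi_k(y)+2\eps)\setminus B(y,\chi_k(y)-\eps)$ if
$4\eps\le\chi_k(y)$, and in $B(y,5\eps)$ otherwise. In particular the
spheres $\{u_k(y,\cdot)=0\}$ are null, so rescaled radii satisfy
$p_k=M_k$ on $K$ for $k\ge k_0$.

If $d\mu=h\dd\!\vol$ with $h\in L^q(\vol)$ and $q>1$, then
\begin{equation}\label{eq:holder}
  \mu(E)\le\|h\|_{L^q(\vol)}\vol(E)^{1/q'},
\end{equation}
where $q'$ is the conjugate exponent. Thus $\mu$ inherits Condition~M
from $\vol$.

\section{Distributional laws for Poincar\'e recurrence}
\label{sec:results}

\subsection{The ALT for recurrence}

\begin{theorem}[{\cite[Theorem~3.1]{RS}}]\label{thm:alt}
Consider fixed radii. Assume Condition~D and the following.
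\begin{enumerate}[label=(\roman*)]
\item $d\mu=h\dd\!\vol$, where $h\ge c>0$ and $h\in L^q(\vol)$ for some
  $q\ge2$.
\item $(r_k)$ satisfies $\mathcal S(\gamma,\upsilon)$ with
  $0<\gamma<1/d_0$ and $\upsilon>q'/d_0$.
\item For $\mu$-a.e.\ $y$, the law of $S_n(y,\cdot)/s_n(y)$ converges
  to $N(0,1)$.
\item $s_n/\sigma_n\to\sqrt{h/\mu(h)}$ in $L^1(\mu)$.
\end{enumerate}
Then, for every $t\in\mathbb R$,
\[
  \lim_{n\to\infty}\int e^{itS_n(x,x)/\sigma_n}\dd\mu(x)
  =\int\exp\Bigl(-\frac{h(y)}{2\mu(h)}t^2\Bigr)\dd\mu(y).
\]
The limit law is Gaussian only if $h=1$.
\end{theorem}

\subsection{The CLT for recurrence}

\begin{theorem}[{\cite[Theorem~3.2]{RS}}]\label{thm:clt}
Consider rescaled radii. Assume Condition~D and the following.
\begin{enumerate}[label=(\roman*)]
\item $\mu$ satisfies Condition~M.
\item $(M_k)$ satisfies $\mathcal S(\gamma,\upsilon)$ with
  $0<\gamma<1$ and $\upsilon>1$.
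\item For $\mu$-a.e.\ $y$, the law of $S_n(y,\cdot)/s_n(y)$ converges
  to $N(0,1)$.
\item $s_n^2/\sigma_n^2\to1$ in distribution on $(X,\mu)$.
\end{enumerate}
Then the law of $S_n(x,x)/\sigma_n$ converges to $N(0,1)$.
\end{theorem}

One may centre by $M_k$ in place of $p_k$, as \cite{RS} does. This
changes $S_n$, $s_n$ and $\sigma_n$ by at most $k_0$, which is
immaterial because $s_n$ and $\sigma_n$ will be shown to tend to
infinity.

\subsection{Removing the hypotheses on hitting sums}

\begin{theorem}\label{thm:free}
Theorem~\ref{thm:clt} holds without hypotheses (iii) and (iv). If
$q>2$, the same is true of Theorem~\ref{thm:alt}. In both cases
$\sigma_n^2\sim\sum_{k=1}^n\mu(p_k)$.
\end{theorem}

From now on we assume Condition~D and hypotheses (i) and (ii) of either
Theorem~\ref{thm:alt} or Theorem~\ref{thm:clt}. Put $V=h/\mu(h)$ and
$\eta=\gamma d_0$ for fixed radii, and $V=1$ and $\eta=\gamma$ for
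rescaled radii. Then $\eta<1$ and, for large $k$ and uniformly in
$y\in K$,
\begin{equation}\label{eq:size}
  k^{-\eta}\lesssim p_k(y)=o(1/\log k).
\end{equation}
For fixed radii this follows from $h\ge c$ and \eqref{eq:holder}. By
L\'evy's continuity theorem, the limit to be proved is in all cases
\begin{equation}\label{eq:goal}
  \int e^{itS_n(x,x)/\sigma_n}\dd\mu(x)\longrightarrow
  \int e^{-t^2V/2}\dd\mu\qquad(t\in\mathbb R).
\end{equation}

\section{Variance estimate}\label{sec:var}

\begin{lemma}\label{lem:var}
For large $n$ we have $s_n^2(y)\gtrsim n^{1-\eta}$, uniformly in
$y\in K$.
\end{lemma}

\begin{proof}
Fix $y\in K$ and omit it from the notation. For $k\ge k_0$ the function
\begin{equation}\label{eq:ramp}
  f_k=\min\{1,\max\{0,u_k(y,\cdot)/\eps\}\}
\end{equation}
is $\eps^{-1}$-Lipschitz, and by \eqref{eq:ann} it is within
$O(\eps^\omega)$ of $\one_{B_k}$ in $L^1(\mu)$. Apply \eqref{eq:mix} to
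$f_k$ and $f_j\circ T^l$ with $\eps=e^{-\tau l/2}$. With
$\beta=\omega\tau/2$, this gives
\begin{equation}\label{eq:cov}
  |\mu(B_k\cap T^{-l}B_j)-p_kp_j|\lesssim e^{-\beta l}
  \qquad(j,k\ge k_0,\ l\ge1).
\end{equation}
Let $I_k=\one_{B_k}\circ T^k$. As in \cite{RS}, we also use the trivial
bound $\Cov(I_k,I_j)\ge-p_kp_j$. A weighted geometric mean of the two
bounds gives, for $j\ne k$,
\[
  -\Cov(I_k,I_j)\lesssim(p_kp_j)^{3/4}e^{-\beta|j-k|/4}
  \le(p_k^{3/2}+p_j^{3/2})\,e^{-\beta|j-k|/4}.
\]
Summing and using \eqref{eq:size}, we find
\[
  \Var S_n^*(y,\cdot)\ge\sum_{k=m}^n\bigl(p_k-O(p_k^{3/2})\bigr)
  \gtrsim n^{1-\eta}.
\]
The standard deviations of $S_n(y,\cdot)$ and $S_n^*(y,\cdot)$ differ by
at most $m=O(\log n)$, and the lemma follows.
\end{proof}

\section{Proof of distributional laws for recurrence}\label{sec:proof}

\subsection{From the diagonal to the product}
For a bounded Borel function $F$ on $X\times X$, write
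\[
  \Delta(F)=\int F(x,x)\dd\mu(x)-\iint F(y,x)\dd\mu(x)\dd\mu(y).
\]
If $F(y,x)=\varphi(y)g(x)$, then $\Delta(F)=\Cov(\varphi,g)$.

We use a standard partition of unity. Given $0<\delta\le1$, take a
maximal $\delta$-separated subset $\{y_j\}$ of $K$. It has
$O(\delta^{-d_0})$ points. Choose $\delta^{-1}$-Lipschitz functions
$\xi_j$ with $\one_{B(y_j,\delta)}\le\xi_j\le\one_{B(y_j,2\delta)}$, and set
\begin{equation}\label{eq:pou}
  \phi_j=\max_{j'\le j}\xi_{j'}-\max_{j'<j}\xi_{j'},
\end{equation}
where the empty maximum is $0$. The $\phi_j$ take values in $[0,1]$,
are $2\delta^{-1}$-Lipschitz, vanish outside $B(y_j,2\delta)$, and sum
to $1$ on $K$.

\begin{lemma}\label{lem:diag}
If $D$ is large enough, then
$|\Delta(e^{i\theta S_n^*})|\lesssim n^{-4}$ uniformly in
$\theta\in[-1,1]$.
\end{lemma}

\begin{proof}
Put $\eps=n^{-5/\omega}$ and $\delta=\eps^2$. The function
\[
  G_\theta(u)=\min\{1,|u|/\eps\}\exp\bigl(i\theta\one_{(0,\infty)}(u)\bigr)
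\]
is $\eps^{-1}$-Lipschitz on $\mathbb R$, since the first factor
vanishes where the second jumps. Define
\[
  F_\theta(y,x)=\prod_{k=m}^n e^{-i\theta p_k(y)}\,
  G_\theta\bigl(u_k(y,T^kx)\bigr).
\]
Then $0\le F_0\le1$ and $F_\theta=F_0\,e^{i\theta S_n^*}$.

\step{Step 1: decorrelating $F_\theta$}
Let $y,y'\in K$ with $d(y,y')\le2\delta$. Then
$|u_k(y,\cdot)-u_k(y',\cdot)|\le4\delta$, so
$|p_k(y)-p_k(y')|\lesssim\delta^\omega$ by \eqref{eq:ann}. Comparing
the products factor by factor, we get
\[
  |F_\theta(y,x)-F_\theta(y',x)|\lesssim n(\delta^\omega+\delta/\eps)
  \lesssim n^{-4}.
\]
Hence $F_\theta(y,x)=\sum_j\phi_j(y)F_\theta(y_j,x)+O(n^{-4})$ on
$K\times X$. Each $F_\theta(y_j,\cdot)$ is a product to which
\eqref{eq:mix} applies, so
\[
  \Delta(F_\theta)=\sum_j\Cov\bigl(\phi_j,F_\theta(y_j,\cdot)\bigr)
  +O(n^{-4})
  =O\bigl(\delta^{-d_0-1}n^ae^{-\tau m}+n^{-4}\bigr).
\]
Since $\delta$ is a fixed power of $n$, for large $D$ we obtain
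\begin{equation}\label{eq:F}
  |\Delta(F_\theta)|\lesssim n^{-4}\qquad(|\theta|\le1).
\end{equation}

\step{Step 2: removing the cut-off}
We have $|e^{i\theta S_n^*}-F_\theta|=1-F_0$, and this vanishes unless
$|u_k(y,T^kx)|\le\eps$ for some $k\in[m,n]$. By \eqref{eq:ann} and the
invariance of $\mu$, the double integral of $1-F_0$ is
$O(n\eps^\omega)=O(n^{-4})$. By \eqref{eq:F} \emph{with $\theta=0$}, its
diagonal integral is also $O(n^{-4})$. Therefore
$\Delta(e^{i\theta S_n^*})=\Delta(F_\theta)+O(n^{-4})=O(n^{-4})$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:alt} and~\ref{thm:clt}}

\begin{proof}
In both theorems, hypothesis (iv) implies that
$s_n/\sigma_n\to\sqrt V$ in measure. As $V$ is finite a.e., there is a
constant $A$ such that, for each large $n$, some $y\in K$ has
$s_n(y)\le A\sigma_n$. Lemma~\ref{lem:var} then gives $m/\sigma_n\to0$.

Let $\psi_{n,y}$ be the characteristic function of
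$S_n(y,\cdot)/s_n(y)$. Fix $t$ and apply Lemma~\ref{lem:diag} with
$\theta=t/\sigma_n$. Since $|S_n-S_n^*|\le m$,
\[
  \int e^{itS_n(x,x)/\sigma_n}\dd\mu(x)
  =\int\psi_{n,y}\Bigl(t\,\frac{s_n(y)}{\sigma_n}\Bigr)\dd\mu(y)
  +O\Bigl(\frac{|t|m}{\sigma_n}+n^{-4}\Bigr).
\]
Each $\psi_{n,y}$ is $1$-Lipschitz, being the characteristic function
of a variable with second moment $1$. Thus the integrand on the right
differs from $\psi_{n,y}(t\sqrt{V(y)})$ by a function of $y$ that tends
to $0$ in measure. By (iii),
$\psi_{n,y}(t\sqrt{V(y)})\to e^{-t^2V(y)/2}$ for a.e.\ $y$. Bounded
convergence gives \eqref{eq:goal}.

The limit law has mean $0$ and variance $\mu(V)=1$. If it is Gaussian,
then $\mu(e^{-V})=e^{-1}=e^{-\mu(V)}$, so $V$ is constant by strict
convexity. For fixed radii this means $h=1$.
\end{proof}

\section{Short returns and the proof of Theorem~\ref{thm:free}}
\label{sec:free}

We now drop (iii) and (iv), and assume $q>2$ in the case of fixed radii.
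Write
\[
  \Theta_k=\mu(p_k),\qquad \lambda_n(y)=\sum_{k=m}^np_k(y),\qquad
  \Lambda_n=\sum_{k=m}^n\Theta_k\gtrsim n^{1-\eta}.
\]
We use three classical facts.
\begin{itemize}
\item Lebesgue's differentiation theorem: the volume averages of $h$
  over $B(y,r)$ tend to $h(y)$ a.e.\ as $r\to0$.
\item The Hardy--Littlewood theorem: the supremum $h^*(y)$ of these
  averages lies in $L^q(\vol)$ when $h$ does and $q>1$. For both see
  \cite[Chapter~I]{St}.
\item Besicovitch's theorem \cite[2.8.9, 2.8.14]{Fe}: there is a
  constant $C_X$ such that every family of sufficiently small closed
  balls in $X$ has a subfamily that covers all the centres and covers
  no point more than $C_X$ times.
\end{itemize}

\subsection{Averaging over the centre}

\begin{lemma}\label{lem:centre}
Let $\delta_k=\Theta_k^{1/(2d_0)}$. There is $\kappa>0$ such that
\begin{enumerate}[label=(\alph*)]
\item $p_k/\Theta_k\to V$ in $L^1(\mu)$;
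\item $\int\mu(E\cap B_k(y))\dd\mu(y)\lesssim\Theta_k\,\mu(E)^\kappa$
  for large $k$ and all Borel sets $E$;
\item $\int_{\{\chi_k>\delta_k\}}p_k\dd\mu\lesssim\Theta_k^{3/2}$ for
  large $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
For fixed radii, $r_k^{-d_0}p_k$ converges a.e.\ to a positive constant
multiple of $h$ and is $O(h^*)$. By H\"older's inequality,
$h^*\in L^{q-1}(\mu)$. Dominated convergence gives (a) and
$\Theta_k\asymp r_k^{d_0}$. In particular, the domain in (c) is
eventually empty. By Fubini's theorem, the integral in (b) equals
$\int_Ep_k\dd\mu\lesssim\Theta_k\int_Eh^*\dd\mu$. Since $q-1>1$,
H\"older's inequality gives (b).

For rescaled radii, (a) is trivial. For (b), fix $x$ and apply
Besicovitch's theorem to the closed versions of those balls $B_k(y)$,
$y\in K$, that contain $x$. The subfamily has at most $C_X$ members,
each of measure $M_k$. Thus $\mu\{y:x\in B_k(y)\}\le C_XM_k$, which is
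a form of Stone's nearest neighbour lemma \cite{Sto}. Integrating over
$x\in E$ gives (b) with $\kappa=1$. For (c), cover
$K\cap\{\chi_k>\delta_k\}$ by $O(\delta_k^{-d_0})$ balls of radius
$\delta_k$ with centres in that set. Each has measure at most $M_k$, so
the set has measure $O(M_k^{1/2})$.
\end{proof}

\subsection{Short returns}
The next lemma replaces the short returns conditions of \cite{RS}. Its
first step is a version of an argument of Saussol \cite{Sa}; see also
\cite{RoS}. Averaging short returns over the centre by Fubini's theorem,
as we do through Lemma~\ref{lem:centre}(b), is also done in \cite{Zh}.

\begin{lemma}\label{lem:short}
We have $\mu(R_n)=o(\Lambda_n)$, where
\[
  R_n(y)=\sum_{k=m}^n\sum_{l=1}^m
  \Bigl(\mu\bigl(B_k(y)\cap T^{-l}B_k(y)\bigr)+p_k(y)^2\Bigr).
\]
\end{lemma}

\begin{proof}
Fix $0<b<\min\{\tau/(d_0+1),\,\beta/(4d_0)\}$, and let
$E_l(\delta)=\{x:d(x,T^lx)<\delta\}$.

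\step{Step 1: close returns are rare}
Take $\phi_j$ as in \eqref{eq:pou}, and $\delta^{-1}$-Lipschitz
functions $g_j$ with
$\one_{B(y_j,3\delta)}\le g_j\le\one_{B(y_j,4\delta)}$. On $K$ we have
$\one_{E_l(\delta)}\le\sum_j\phi_j\cdot(g_j\circ T^l)$. By
\eqref{eq:mix} and Condition~M,
\[
  \mu(E_l(\delta))\lesssim\delta^{s_0}+\delta^{-d_0-1}e^{-\tau l}.
\]
So $\mu(E_l(e^{-bl}))$ decays exponentially in $l$. The set
$\{T^lx=x\}$ lies in $E_{jl}(e^{-bjl})$ for all $j\ge1$, and is
therefore null. Hence $\mu(E_l(\delta))\to0$ as $\delta\to0$, for each
fixed $l$.

\step{Step 2: summing over the return time}
Let $A_{k,l}=\int\mu(B_k(y)\cap T^{-l}B_k(y))\dd\mu(y)$ and
$L_k=2\beta^{-1}\log(1/\Theta_k)$. If $\chi_k(y)\le\delta_k$, then
$B_k(y)\cap T^{-l}B_k(y)\subset B_k(y)\cap E_l(2\delta_k)$.
Lemma~\ref{lem:centre}(b) and (c) give
\[
  \frac1{\Theta_k}\sum_{l\le L_k}A_{k,l}\lesssim
  \sum_{l\le L_k}\mu(E_l(2\delta_k))^\kappa+L_k\Theta_k^{1/2}.
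\]
By the choice of $b$, for large $k$ we have $2\delta_k\le e^{-bl}$
whenever $l\le L_k$. Step~1 and dominated convergence show that the
right-hand side tends to $0$ as $k\to\infty$.

For $l>L_k$, \eqref{eq:cov} gives
$A_{k,l}\le\mu(p_k^2)+O(e^{-\beta l})$, and these errors sum to
$O(\Theta_k^2)$. Consequently
\[
  \mu(R_n)\le o(\Lambda_n)+2m\sum_{k=m}^n\mu(p_k^2).
\]
The terms with $k\le n^{(1-\eta)/2}$ contribute at most
$2mn^{(1-\eta)/2}=o(\Lambda_n)$. For the remaining $k$ we have
$m\lesssim\log k$, so $m\,p_k\to0$ uniformly by \eqref{eq:size}. These
terms also contribute $o(\Lambda_n)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:free}}
Step~2 below compares the hits with independent Bernoulli variables, in
the manner familiar from Poisson approximation \cite{AGG,CC}.

\begin{proof}
Enlarge $D$ so that $e^{-\beta m}\le1/n$. For $y\in K$ write
$I_k=\one_{B_k(y)}\circ T^k$ and $p_k=p_k(y)$. The balls $B_k(y)$ are
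nested, so
\begin{equation}\label{eq:R}
  \sum_{k=m}^n\sum_{l=1}^m\bigl(\mu(I_kI_{k+l})+p_kp_{k+l}\bigr)
  \le R_n(y).
\end{equation}

\step{Step 1: the variance}
Use \eqref{eq:R} for time differences up to $m$ and \eqref{eq:cov} for
larger ones. This gives
$\Var S_n^*(y,\cdot)=\lambda_n(y)+O(R_n(y)+1)$. By
Lemma~\ref{lem:short}, under $\mu\times\mu$ the function $S_n^*$ has
mean $0$ and second moment $(1+o(1))\Lambda_n$.

To pass to the diagonal, take $\theta=n^{-2}$. Since $|S_n^*|\le n$,
\[
  S_n^*=\theta^{-1}\sin(\theta S_n^*)+O(1),\qquad
  (S_n^*)^2=2\theta^{-2}\bigl(1-\cos(\theta S_n^*)\bigr)+O(1).
\]
By Lemma~\ref{lem:diag}, both $\Delta(S_n^*)$ and $\Delta((S_n^*)^2)$
are $O(1)$. As $m^2=o(\Lambda_n)$, it follows that
$\sigma_n^2\sim\Lambda_n\sim\sum_{k=1}^n\Theta_k$.

\step{Step 2: the hitting sums}
Fix $y\in K$ and $|\theta|\le1$. Put $w=e^{i\theta}-1$ and
$Z_k=\exp(i\theta\sum_{j=k}^nI_j)$, with $Z_k=1$ for $k>n$. For
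$m\le k\le n$ we have $Z_k=(1+wI_k)Z_{k+1}$, and hence
\begin{equation}\label{eq:rec}
  \mu(Z_k)=(1+wp_k)\,\mu(Z_{k+1})+w\Cov(I_k,Z_{k+1}).
\end{equation}
Replace the indicators by the functions \eqref{eq:ramp} with
$\eps=n^{-5/\omega}$, and use invariance and \eqref{eq:mix}. With $D$
as in Lemma~\ref{lem:diag}, this shows that
\[
  |\Cov(I_k,Z_{k+m})|\lesssim n\eps^\omega+\eps^{-1}n^ae^{-\tau m}
  \lesssim n^{-4}.
\]
Moreover $|Z_{k+1}-Z_{k+m}|\le|\theta|\sum_{l=1}^mI_{k+l}$. So, by
\eqref{eq:R},
\[
  \sum_{k=m}^n|\Cov(I_k,Z_{k+1})|\lesssim|\theta|R_n(y)+n^{-3}.
\]
Since $|w|\le|\theta|$ and $|1+wp_k|\le1$, iterating \eqref{eq:rec}
yields
\[
  \mu(Z_m)=\prod_{k=m}^n(1+wp_k)+O\bigl(\theta^2R_n(y)+n^{-3}\bigr).
\]
Taylor's formula gives
$e^{-i\theta p}(1+wp)=e^{-\theta^2p/2}+O(\theta^2p^2+|\theta|^3p)$ for
$0\le p\le1$. Multiplying the last display by
$e^{-i\theta\lambda_n(y)}$ and comparing factor by factor, we get
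\begin{equation}\label{eq:hit}
  \Bigl|\int e^{i\theta S_n^*(y,x)}\dd\mu(x)
  -e^{-\theta^2\lambda_n(y)/2}\Bigr|
  \lesssim\theta^2R_n(y)+|\theta|^3\lambda_n(y)+n^{-3}.
\end{equation}

\step{Conclusion}
Take $\theta=t/\sigma_n$ and integrate \eqref{eq:hit} over $y$. The
right-hand side tends to $0$ by Step~1 and Lemma~\ref{lem:short}. By
Step~1 and Lemma~\ref{lem:centre}(a), $\lambda_n/\sigma_n^2\to V$ in
$L^1(\mu)$. Thus the double integral of $e^{itS_n^*/\sigma_n}$ tends to
$\mu(e^{-t^2V/2})$. Lemma~\ref{lem:diag} and $m/\sigma_n\to0$ now give
\eqref{eq:goal}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGG}
R.~Arratia, L.~Goldstein and L.~Gordon,
\emph{Two moments suffice for Poisson approximations: the Chen--Stein
method}, Ann. Probab. \textbf{17} (1989), 9--25.

\bibitem{Bo}
M.~D. Boshernitzan, \emph{Quantitative recurrence results},
Invent. Math. \textbf{113} (1993), 617--631.

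\bibitem{CC}
J.-R. Chazottes and P.~Collet,
\emph{Poisson approximation for the number of visits to balls in
non-uniformly hyperbolic dynamical systems},
Ergodic Theory Dynam. Systems \textbf{33} (2013), 49--80.

\bibitem{CLB}
J.-P. Conze and S.~Le~Borgne,
\emph{Limit law for some modified ergodic sums},
Stoch. Dyn. \textbf{11} (2011); arXiv:1001.4862.

\bibitem{Fe}
H.~Federer, \emph{Geometric Measure Theory}, Springer, 1969.

\bibitem{HNVZ}
N.~Haydn, M.~Nicol, S.~Vaienti and L.~Zhang,
\emph{Central limit theorems for the shrinking target problem},
J. Stat. Phys. \textbf{153} (2013); arXiv:1305.6073.

\bibitem{He}
Y.~He, \emph{Quantitative recurrence properties and strong dynamical
Borel--Cantelli lemma for dynamical systems with exponential decay of
correlations}, arXiv:2410.10211.

\bibitem{HT}
M.~Holland and M.~Todd,
\emph{On distributional limit laws for recurrence},
Nonlinearity \textbf{38} (2025); arXiv:2401.13300.

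\bibitem{KKP}
M.~Kirsebom, P.~Kunde and T.~Persson,
\emph{On shrinking targets and self-returning points},
Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{24} (2023).

\bibitem{KKP2}
M.~Kirsebom, P.~Kunde and T.~Persson,
\emph{Visiting time statistics}, arXiv:2608.01453.

\bibitem{Pe}
F.~P\`ene, \emph{Multiple decorrelation and rate of convergence in
multidimensional limit theorems for the Prokhorov metric},
Ann. Probab. \textbf{32} (2004), 2477--2525.

\bibitem{PRS}
T.~Persson and A.~Rodriguez Sponheimer,
\emph{Strong Borel--Cantelli lemmas for recurrence}, arXiv:2502.04272.

\bibitem{RS}
A.~Rodriguez Sponheimer,
\emph{Limit laws for Poincar\'e recurrence and the shrinking target
problem}, arXiv:2510.12596, version dated 14 June 2026.

\bibitem{RoS}
J.~Rousseau and B.~Saussol,
\emph{Poincar\'e recurrence for observations},
Trans. Amer. Math. Soc. \textbf{362} (2010); arXiv:0807.0970.

\bibitem{Sa}
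B.~Saussol, \emph{Recurrence rate in rapidly mixing dynamical systems},
Discrete Contin. Dyn. Syst. \textbf{15} (2006), 259--267.

\bibitem{St}
E.~M. Stein, \emph{Singular Integrals and Differentiability Properties
of Functions}, Princeton University Press, 1970.

\bibitem{Sto}
C.~J. Stone, \emph{Consistent nonparametric regression},
Ann. Statist. \textbf{5} (1977), 595--620.

\bibitem{Zh}
B.~Zhao, \emph{On record behaviours of returns for interval maps},
arXiv:2610.39928.

\end{thebibliography}

\end{document}
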